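\documentclass[pre,twocolumn,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title{Tensionless droplets and power-law relaxation in the plaquette Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that tensionless droplets make relaxation in the ordered phase of the $d=3$ plaquette Ising model nonexponential. Whenever the spontaneous magnetization $m$ is nonzero, the spin autocorrelation function $C(t)$ cannot approach $m^2$ faster than a stretched exponential with exponent $1/2$. At low temperature the decay is slower than any stretched exponential: $C(t)-m^2$ is bounded above and below by powers of $t$, and both exponents tend to $6$ as $T\to0$. This happens without disorder and with exponentially decaying spatial correlations. We also find the limiting distribution of the susceptibility $\chi$ at low temperature. Its tail is $\exp[-\frac32(\chi/m^2)^{1/3}]$ up to an explicit prefactor, which proves and extends a law observed numerically at $T=0$.
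\end{abstract}
\maketitle

\section{Introduction}
Slow relaxation of glassy materials is often attributed to rare regions that evolve much more slowly than their surroundings. The resulting decay law depends on how the probability and the lifetime of such a region vary with its size. With quenched disorder this mechanism is well understood, and it can produce power laws \cite{vojta}. Less is known when the slow regions are themselves thermal fluctuations.

For the ordinary Ising ferromagnet, the droplet theory of Huse and Fisher predicts the decay $\exp(-\sqrt{t/\tau})$ in two dimensions and an exponential one in three \cite{huse}. In two dimensions, a lower bound of nearly the predicted form was proved by Bodineau and Martinelli \cite{bm}. A stretched-exponential upper bound was obtained only recently, by Ganguly and Gheissari \cite{gg}.

The three-dimensional plaquette Ising model is a natural candidate for slower behaviour. Its supercooled liquid shows stretched-exponential relaxation in simulations \cite{swift,dimo,lip}. Lipowski \cite{lip} suggested that the cause might be tensionless droplets, whose energy is proportional to their linear size $l$. Assigning them a lifetime $l^3$, he arrived heuristically at the decay $\exp[-(t/\tau)^{1/3}]$. He also found numerically a stretched-exponential distribution of the ground-state susceptibility, and asked whether it is related to the dynamics. Earlier work on coarsening had argued that cubic domains are protected by barriers growing with $l$ \cite{shore,lje}. We know of no rigorous result on the long-time decay of autocorrelations in the ordered phase of this model.

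Here we analyze the droplet mechanism rigorously in that phase. We first show that it excludes exponential decay whenever the magnetization is nonzero. Our main result is that at low temperature it gives a power law, whose exponent we determine in the limit $T\to0$. We also derive the distribution of the susceptibility and show that its tail is fixed by the long-time limit of the autocorrelation function. The metastable liquid is not covered by our arguments.

\section{Model}
The Hamiltonian is
\begin{equation}
H=-\sum_{(i,j,k,l)}S_iS_jS_kS_l,\qquad S_i=\pm1,
\end{equation}
with one term for each plaquette of the cubic lattice. It is invariant under the reversal of any plane of spins, which we call a layer. Simulations find a single equilibrium transition, at $T_m\approx3.63$ \cite{jmj}.

We use continuous-time Metropolis dynamics, in which spin $i$ flips at rate $c_i=\min(1,e^{-\Delta H/T})$. The expectation of $f$ at time $t$, as a function of the initial configuration, is denoted by $P_tf$. We write $\mu$ for the Gibbs measure in a box $\Lambda$ of $L^3$ sites with all outside spins $+$. By the Griffiths inequalities \cite{ks} it has a translation-invariant limit $\mu^+$, and we put $m=\mu^+(S_0)$. Throughout, $z=e^{-2/T}$, and $K$ is a positive constant that depends only on $T$ and may change from line to line.

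It is convenient to draw each site as a unit cube. The four cubes of a plaquette share one edge, and the words edge and vertex will refer to these cubes. If a finite set $X$ of spins is reversed, the unsatisfied plaquettes form the set $\partial X$ of edges that belong to an odd number of cubes of $X$. The Boltzmann weight is $z^{|\partial X|}$, and $\partial(X\triangle Y)=\partial X\triangle\partial Y$, where $\triangle$ is the symmetric difference.

The edges of $\partial X$ crossing a layer mark the corners of the section of $X$ in that layer. Every lattice line of the layer carries an even number of corners, so a nonempty section has at least four. In particular, $X$ is determined by $\partial X$ and lies in its bounding box.

At any vertex, the numbers of edges of $\partial X$ along the three axes have the same parity, namely that of the number of adjacent cubes of $X$. Conversely, every finite edge set obeying this rule is of the form $\partial X$. To see this, encode its edges along axis $a$ by a Laurent polynomial $D_a(x_1,x_2,x_3)$ modulo 2, and put $u_a=1+x_a$. The rule reads $u_1D_1=u_2D_2=u_3D_3$. Since the $u_a$ are distinct primes, the common value is $u_1u_2u_3X$ for some $X$. Hence $D_1=u_2u_3X$, and cyclically, as required.

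We call a finite connected nonempty edge set $\gamma$ obeying the rule a \emph{droplet}, and write $\gamma=\partial X(\gamma)$. Splitting $\partial X$ into components identifies $\mu$ with a gas of vertex-disjoint droplets with weights $w_\gamma=z^{|\gamma|}$. A given droplet is present with probability at most $w_\gamma$, and it has at most $|\gamma|$ vertices. If its bounding box has sides $l_1,l_2,l_3$, it crosses every layer of that box, so
\begin{equation}
|\gamma|\ge4(l_1+l_2+l_3)\ge12,\qquad |X(\gamma)|\le(|\gamma|/12)^3.
\label{size}
\end{equation}

We count droplets by the method that Pietig and Wegner used for related gonihedric models \cite{pw}. Write $4^{-|\gamma|}$ as the product of $2^{-\deg v}$ over the vertices $v$ of $\gamma$. Explore $\gamma$ from a given vertex, revealing in a fixed order the pattern of edges at each vertex reached. The patterns allowed at the first vertex have total weight $\frac34+\frac88+\frac3{16}+\frac1{64}<2$. At each later vertex one edge is already known to be present, and the total is at most $\frac14+\frac48+\frac2{16}+\frac1{64}<1$. Therefore
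\begin{equation}
\sum_{\gamma\ni v}4^{-|\gamma|}\le2,\qquad
\sum_{\gamma:\,i\in X(\gamma)}\Big(\frac{12}{|\gamma|}\Big)^34^{-|\gamma|}\le2.
\label{count}
\end{equation}
The second bound follows from the first because a droplet has $|X(\gamma)|$ translates that reverse site $i$. For $T\le1.25$ it gives $\mu(S_i=-1)\le2\max_{j\ge12}(j/12)^3(4z)^j<0.2$, so $m>0$.

For $T\le1/2$ we also use the theorem of Koteck\'y and Preiss \cite{kp}. Write $\gamma\sim\gamma'$ if the droplets share a vertex, which includes $\gamma=\gamma'$. Suppose that $\sum_{\gamma'\sim\gamma}|w_{\gamma'}|e^{2|\gamma'|}\le|\gamma|$ for all $\gamma$. The theorem states that the logarithm of the partition function is then an absolutely convergent sum over clusters of droplets, and that clusters of total length above $R$ touching $\gamma$ contribute at most $|\gamma|e^{-R}$.

By Eq.~(\ref{count}) the condition holds for weights $\pm z^{|\gamma|}$. The average of a product of spins is a ratio of two such partition functions. Thus local averages approach those of $\mu^+$ away from the boundary, and correlations decay exponentially. In particular, spin cumulants of each fixed order are absolutely summable, uniformly in $L$.

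The same description applies with periodic boundary conditions. A component with fewer than $L$ edges cannot wind around the torus and is an ordinary droplet. Removing all longer components at once shows that the probability of having any is at most $\exp[2L^3(4z)^L]-1\to0$. Conditioned on their absence,
\begin{equation}
S_i=G_i\sigma_i,\qquad G_i=\xi_{i_1}\eta_{i_2}\zeta_{i_3}.
\label{torus}
\end{equation}
Here $G$ is a ground state built from independent uniform signs. The field $\sigma$ is independent of $G$ and is given by the droplet gas with $|\gamma|<L$, to which the conclusions above apply.

\section{Spin-spin correlation functions}
We study $C(t)=\mu^+(S_0P_tS_0)$. By reversibility,
\begin{equation}
C(2t)-m^2=\Var_{\mu^+}(P_tS_0).
\end{equation}
We prove two statements, both for all $t\ge1$. First, \emph{at every temperature at which $m>0$},
\begin{equation}
C(t)-m^2\ge m^2\exp\Big(-\frac{24}T-\frac{288\sqrt t}{mT^{3/2}}\Big).
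\label{general}
\end{equation}
The condition $m>0$ was verified above for $T\le1.25$ and is expected to hold up to $T_m$. Second, \emph{for $0<T\le1/2$},
\begin{equation}
\boxed{\,K^{-1}t^{-\frac{6}{1-1.9T}}\le C(t)-m^2\le K\,t^{-\frac6{1+8T}}\,}
\label{main}
\end{equation}
The two halves of Eq.~(\ref{main}) are proved in Secs.~\ref{lower} and \ref{upper}.

At fixed $t$, the function $P_tS_i$ is uniformly approximated by its counterpart in a large box around $i$, whatever happens outside that box \cite{liggett}. For $T\le1/2$ we therefore have
\begin{equation}
C(2t)-m^2=\lim_{L\to\infty}L^{-3}\sum_{i\in\Lambda}\Var_\mu(P_tS_i).
\label{limit}
\end{equation}
The factor $G$ in Eq.~(\ref{torus}) affects neither the rates nor $S_i(0)S_i(t)$. In this range, $C(t)$ is thus also the $L\to\infty$ limit of the equilibrium average $L^{-3}\sum_i\langle S_i(0)S_i(t)\rangle$ on the periodic lattice.

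To prove Eq.~(\ref{general}), take a cube $Q$ of $N=l^3$ sites and let $F=\sum_{i\in Q}S_i$. Following the method of Davies \cite{davies}, put $g=e^{-\theta F}P_te^{\theta F}$ with $0<\theta\le1$. Let $g^i$ denote $g$ evaluated with spin $i$ flipped. Detailed balance gives
\begin{align}
\frac12\frac d{dt}\mu^+(g^2)={}&-\frac12\sum_i\mu^+[c_i(g^i-g)^2]\nonumber\\
&+(\cosh2\theta-1)\sum_{i\in Q}\mu^+(c_igg^i)\nonumber\\
\le{}&3\theta^2N\mu^+(g^2).
\end{align}
The equilibrium average of $e^{\theta[F(t)-F(0)]}$ equals $\mu^+(g)$, so it is at most $e^{3\theta^2Nt}$.

Let $\nu$ be obtained from $\mu^+$ by reversing all spins in $Q$. Only $12l$ plaquettes change sign, so $\nu\le e^{24l/T}\mu^+$. Since $\nu(F)=-mN$, Jensen's inequality yields
\begin{equation}
\nu(P_tF)\le-mN+\frac{24l}{T\theta}+3\theta Nt.
\end{equation}
For $t\ge1/2$ choose $\theta=m/(6t)$ and $l=\lceil12\sqrt{2t/T}/m\rceil$. Then $\nu(P_tF)\le0$, and
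\begin{align}
m^2N^2&\le\nu[(P_tF-mN)^2]\le e^{24l/T}\Var_{\mu^+}(P_tF)\nonumber\\
&\le e^{24l/T}N^2[C(2t)-m^2].
\end{align}
This is Eq.~(\ref{general}) at time $2t$.

\section{Stretched exponentials at $T\ge0$}
Before turning to the power law, we consider the variable $\chi=L^{-3}(\sum_iS_i)^2$ on the periodic lattice, whose ground-state distribution was computed numerically in Ref.~\cite{lip}. We show that for $0\le T\le1/2$ it converges in distribution as $L\to\infty$:
\begin{equation}
\chi\to\big(mZ_1Z_2Z_3+\sqrt{1-m^2}\,Z_0\big)^2,
\label{law}
\end{equation}
where $Z_0,\dots,Z_3$ are independent standard Gaussians.

Let $m_L\to m$ be the mean of $\sigma_i$. By Eq.~(\ref{torus}),
\begin{equation}
\frac{\sum_iS_i}{L^{3/2}}=m_L\frac{\sum\xi}{\sqrt L}\frac{\sum\eta}{\sqrt L}\frac{\sum\zeta}{\sqrt L}+\frac{\sum_iG_i(\sigma_i-m_L)}{L^{3/2}}.
\end{equation}
The first term tends to $mZ_1Z_2Z_3$ by the central limit theorem. Given $G$, the second has zero mean, cumulants of order $p\ge3$ that are $O(L^{3-3p/2})$ uniformly in $G$, and variance
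\begin{equation}
\sum_r\mathrm{Cov}(\sigma_0,\sigma_r)\,L^{-3}\sum_iG_iG_{i+r}.
\end{equation}
For each $r\ne0$ the last average tends to zero in probability, so the variance tends to $1-m^2$. The second term is therefore asymptotically Gaussian and independent of the first, which proves Eq.~(\ref{law}).

Products of Gaussians have been studied before \cite{springer}, and their tail is easily found. For $y>0$ the density of $Z_1Z_2Z_3$ is
\begin{equation}
p(y)=\frac4{(2\pi)^{3/2}}\iint e^{-\frac12y^{2/3}(e^{2a}+e^{2b}+e^{-2a-2b})}da\,db.
\end{equation}
Laplace's method at $a=b=0$ gives $p(y)\sim\sqrt{2/(3\pi)}\,y^{-2/3}\exp(-\frac32y^{2/3})$.

Convolution with a Gaussian preserves this asymptotic form. Indeed, $p(y-s)/p(y)$ tends to 1 for fixed $s$ and is at most $Ke^{|s|}$ for $|s|\le y/2$. The range $|s|>y/2$ gives a contribution exponentially small in $y^2$. The density of the limit (\ref{law}) thus obeys, as $\chi\to\infty$,
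\begin{equation}
P(\chi)\sim\sqrt{\frac2{3\pi}}\,\frac{\exp[-\frac32(\chi/m^2)^{1/3}]}{m^{1/3}\chi^{5/6}}.
\label{tail}
\end{equation}
At $T=0$ we have $m=1$, and Eq.~(\ref{tail}) confirms the exponent $1/3$ of Ref.~\cite{lip}. For $T>0$, Eq.~(\ref{main}) shows that the scale of the tail is exactly $C(\infty)=m^2$.

\section{Lifetime of a tensionless droplet}
\label{lower}
The lower bound in Eq.~(\ref{main}) comes from cubic droplets. We need the height of the barrier protecting them, and we must show that thermal fluctuations do not remove it.

Let $Q\subset\Lambda$ be a cube of side $l$ containing a given site $i$, and let $W=\partial Q$ be its frame of $12l$ edges. For a configuration $X$ put $E=\partial X\triangle W$ and $r=|E\cap W|$. Thus $r$ is the number of frame edges missing from $\partial X$. The components of $E$ are droplets. With $r(\gamma)=|\gamma\cap W|$,
\begin{equation}
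|\partial X|=12l+\sum_{\gamma}\big(|\gamma|-2r(\gamma)\big),
\label{relative}
\end{equation}
where the sum runs over these components. The geometric fact that we need is
\begin{equation}
r(\gamma)\le l\quad\Longrightarrow\quad r(\gamma)\le|\gamma|/4.
\label{geom}
\end{equation}
If some side of the bounding box of $\gamma$ is at least $l$, this follows from Eq.~(\ref{size}). Otherwise, note that two frame edges crossing the same layer are a distance $l$ apart along some axis. Hence $\gamma$ has at most one frame edge in each layer that it crosses, out of at least four edges in that layer.

Define the event $A=\{r\le l\}$. On $A$, every component of $E$ satisfies $r(\gamma)\le|\gamma|/4$. Deleting specified components of $E$ is an injective operation that does not lead out of $A$. By Eq.~(\ref{relative}), the probability given $A$ that $\gamma_1,\dots,\gamma_k$ are components of $E$ is at most $\prod_j\tilde w_{\gamma_j}$, where
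\begin{equation}
\tilde w_\gamma=z^{|\gamma|-2r(\gamma)}.
\end{equation}
Put $\lambda=4/T-4\ln6$, which is positive for $T\le1/2$. Equation~(\ref{geom}) gives
\begin{equation}
\tilde w_\gamma\le e^{\lambda r(\gamma)}\tilde w_\gamma\le6^{-|\gamma|}.
\label{tilt}
\end{equation}

If $S_i=+1$, some component of $E$ has $i\in X(\gamma)$. Equations~(\ref{count}) and (\ref{tilt}) then give
\begin{equation}
\mu(S_i=+1\,|\,A)\le2(2/3)^{12}<0.02.
\label{inside}
\end{equation}
In the same way $\mu(S_i=-1)<0.02$. Summing over all possible families of components that share an edge with $W$, we also get
\begin{equation}
\mu(e^{\lambda r}|A)\le\prod_{\gamma:\,r(\gamma)\ge1}(1+6^{-|\gamma|})\le e^{24l(2/3)^{12}}\le e^{0.19l}.
\end{equation}

A flip changes $r$ by at most 12, and at most $48l$ spins can change it. The equilibrium flux out of $A$, divided by $\mu(A)$, is therefore at most
\begin{equation}
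48l\,e^{-\lambda(l-12)+0.19l}\le K_0e^{-\omega l},\qquad\omega=\frac4T-7.4,
\end{equation}
with $K_0\ge1$ depending only on $T$. In equilibrium, the expected number of exits up to time $t$ is $t$ times the flux. A system started from $\mu(\cdot|A)$ thus leaves $A$ by time $t$ with probability at most $K_0te^{-\omega l}$.

Choose $l=\lceil\omega^{-1}\ln(5K_0t)\rceil$, so that this probability is at most $0.2$. By stationarity and Eq.~(\ref{inside}), the probability of being in $A$ with $S_i=+1$ at time $t$ is at most $0.02$. Hence $\mu(P_tS_i|A)\le-0.56$, whereas $\mu(P_tS_i)\ge0.96$. It follows that $\Var_\mu(P_tS_i)\ge\mu(A)$.

Finally, reversing $Q$ maps the configurations with $\partial X\cap W=\emptyset$ onto those with $r=0$, and multiplies their weights by $z^{12l}$. Therefore
\begin{equation}
\mu(A)\ge z^{12l}\prod_{\gamma:\,r(\gamma)\ge1}(1+w_\gamma)^{-1}\ge e^{-(24/T+0.01)l}.
\end{equation}
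These bounds hold for every $i\in\Lambda$ once $L\ge l$. Since $(24/T+0.01)/\omega\le6/(1-1.9T)$, Eq.~(\ref{limit}) gives the lower bound in Eq.~(\ref{main}).

\section{Relaxation of the droplet gas}
\label{upper}
For the upper bound we must exclude slower mechanisms, such as more stable shapes or a rare droplet disturbing a large region around it. Fix $n\ge12$. Call a droplet small if $|\gamma|\le n$ and large otherwise, and let $B$ be the family of large droplets present. We show that small droplets relax quickly, and that the total influence of the large ones is bounded by the entropy of $B$.

\subsection{Erasing one droplet}
We claim that the sites of any $X(\gamma)$ can be removed one by one so that all intermediate sets $X_k$ satisfy
\begin{equation}
|\partial X_k|\le|\gamma|+|\gamma|/6+4.
\label{erase}
\end{equation}

Consider first a finite planar set. On a vertical lattice line, let $e_j=1$ if exactly one of the two adjacent cells in row $j$ belongs to the set, and $e_j=0$ otherwise. The number of corners on this line is the number of changes in the sequence $e_j$. Deleting all rows above some level replaces the tail of each sequence by zeros, which cannot increase that number. Suppose that we also delete the part of the last row to the right of a cut. All sequences are still truncations of the original ones, except for one entry on the line of the cut. The number of corners thus grows by at most two.

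Now label the axes so that $l_2$ is the shortest side of the bounding box. Order the sites lexicographically by $(i_3,i_1,i_2)$ and remove them from last to first. At any stage, each layer is truncated in one of the two ways just described. A partial row can occur only in the $l_2$ layers normal to axis 2, and in one layer normal to each other axis. The increase is at most $2l_2+4$, and $l_2\le|\gamma|/12$ by Eq.~(\ref{size}). This proves Eq.~(\ref{erase}).

\subsection{Small droplets}
We use an auxiliary dynamics that creates and removes whole droplets \cite{ffg}, and compare it with single-spin dynamics as in Ref.~\cite{chen}. Take any finite collection of allowed droplets, and let $\pi$ be the corresponding gas with weights $w_\gamma$. On vertex-disjoint families $\Gamma$ define
\begin{align}
\mathcal Gu(\Gamma)={}&\sum_{\gamma\in\Gamma}[u(\Gamma-\gamma)-u(\Gamma)]\nonumber\\
&+\sum_{\gamma\ \rm free}w_\gamma[u(\Gamma+\gamma)-u(\Gamma)],
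\end{align}
where $\gamma$ is free if it touches no member of $\Gamma$. This generator is irreducible and reversible for $\pi$. Let $\delta_\gamma u$ be the maximum of $|u(\Gamma+\gamma)-u(\Gamma)|$ over the families for which $\gamma$ is free. Then
\begin{equation}
\delta_\gamma u\le\delta_\gamma(\mathcal Gu)+(M\delta u)_\gamma,\quad (Mv)_\gamma=\sum_{\gamma'\sim\gamma}w_{\gamma'}v_{\gamma'}.
\label{grad}
\end{equation}
To check this, take $\Gamma$ attaining the maximum, with $u(\Gamma+\gamma)\ge u(\Gamma)$ after a change of sign if necessary. Expand $\mathcal Gu(\Gamma+\gamma)-\mathcal Gu(\Gamma)$. The moves of $\gamma$ itself contribute $-(1+w_\gamma)\delta_\gamma u$. Moves available in both families contribute at most zero, by maximality. The remaining moves are creations blocked by $\gamma$, and contribute at most $(M\delta u)_\gamma$.

The nonnegative matrix $M$ is self-adjoint for the norm $\|v\|^2=\sum_\gamma w_\gamma v_\gamma^2$. By Eq.~(\ref{count}),
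\begin{equation}
\sum_{\gamma'\sim\gamma}w_{\gamma'}|\gamma'|\le|\gamma|/2,
\label{schur}
\end{equation}
so its spectral radius, and hence its norm, is at most $1/2$. Consequently
\begin{equation}
\|\delta u\|\le2\|\delta(\mathcal Gu)\|.
\label{norm}
\end{equation}
Applied to eigenfunctions, this shows that the spectral gap of $\mathcal G$ is at least $1/2$.

Given $B$, the small droplets form a gas of this kind. The gap therefore gives, for any $f$,
\begin{equation}
\mu[\Var(f|B)]\le2\sum_\Gamma\mu(\Gamma)\!\!\sum_{\gamma\in\Gamma\ \rm small}\!\![f(\Gamma)-f(\Gamma-\gamma)]^2.
\label{poincare}
\end{equation}
The Metropolis Dirichlet form is
\begin{equation}
\mathcal E(f)=\sum_{\{X,X'\}}\min[\mu(X),\mu(X')]\,[f(X)-f(X')]^2,
\end{equation}
where the sum runs over pairs differing at one site.

Join $\Gamma$ to $\Gamma-\gamma$ by the path $Y\triangle X_k$, where $Y$ is the set of reversed spins of $\Gamma-\gamma$ and $X_k$ is as in Eq.~(\ref{erase}). The path has at most $n^3$ steps. Since $|\partial(Y\triangle X_k)|\le|\partial Y|+|\partial X_k|$, every configuration on it has probability at least $z^{n/6+4}\mu(\Gamma)$, even if other droplets are in the way.

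A given pair differing at site $i$ is used only by droplets with $i\in X(\gamma)$. By Eq.~(\ref{count}) at most $n^34^n$ of these are small, and each leaves at most two choices of $Y$. Applying the Cauchy--Schwarz inequality along the paths in Eq.~(\ref{poincare}), we obtain
\begin{equation}
\mu[\Var(f|B)]\le\tau_n\mathcal E(f),\qquad\tau_n=Kn^6(4z^{-1/6})^n.
\label{small}
\end{equation}

\subsection{Large droplets}
Let $s_i$ be the spin at $i$ after all large droplets are deleted. For real numbers $a_i$ put $F=\sum_ia_i[s_i-\mu(s_i)]$ and $|a|^2=\sum_ia_i^2$. We first prove, by a form of Stein's method due to Chatterjee \cite{chatterjee}, that
\begin{equation}
\mu(e^F)\le\exp(n^6|a|^2/2).
\label{gauss}
\end{equation}

Here $\mathcal G$ refers to the full gas $\mu$. For large $\gamma$ we have $\delta_\gamma F=0$. For small $\gamma$, Eq.~(\ref{size}) gives $(\delta_\gamma F)^2\le n^3\sum_{i\in X(\gamma)}a_i^2$. All small droplets reversing $i$ lie in a box with at most $n^3$ vertices, so a family $\Gamma$ contains at most $n^3$ of them. Using also Eq.~(\ref{count}), we find
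\begin{equation}
\|\delta F\|^2\le n^3|a|^2,\qquad\sum_{\gamma\in\Gamma}(\delta_\gamma F)^2\le n^6|a|^2.
\end{equation}

Let $u$ solve $-\mathcal Gu=F$. By Eq.~(\ref{schur}) and the Cauchy--Schwarz inequality, a small $\gamma$ satisfies
\begin{equation}
(M\delta u)_\gamma^2\le\frac n2\sum_{\gamma'\sim\gamma}\frac{w_{\gamma'}(\delta_{\gamma'}u)^2}{|\gamma'|}.
\end{equation}
Each $\gamma'$ touches at most $|\gamma'|$ members of $\Gamma$. The sum of the left side over small $\gamma\in\Gamma$ is thus at most $\frac n2\|\delta u\|^2\le2n^4|a|^2$. With Eqs.~(\ref{grad}) and (\ref{norm}), this gives for every $\Gamma$
\begin{align}
J(\Gamma)&:=\sum_{\gamma\in\Gamma}\delta_\gamma u\,\delta_\gamma F+\sum_\gamma w_\gamma\,\delta_\gamma u\,\delta_\gamma F\nonumber\\
&\le(n^6+\sqrt2\,n^5+2n^3)|a|^2\le2n^6|a|^2.
\end{align}
Reversibility and the inequality $|e^x-e^y|\le\frac12|x-y|(e^x+e^y)$ now yield, for $\theta\ge0$,
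\begin{equation}
\mu(Fe^{\theta F})=-\mu(e^{\theta F}\mathcal Gu)\le\frac\theta2\,\mu(Je^{\theta F}).
\end{equation}
Thus $\frac d{d\theta}\ln\mu(e^{\theta F})\le\theta n^6|a|^2$, and integration proves Eq.~(\ref{gauss}).

For a possible value $b$ of $B$, let $\phi_i=\mu(P_ts_i|B=b)-\mu(s_i)$. Jensen's inequality, used twice, and stationarity give
\begin{equation}
\mu(B=b)\,e^{\sum_ia_i\phi_i}\le\mu(e^{P_tF})\le\mu(e^F).
\end{equation}
Choosing $a_i=\phi_i/n^6$ in Eq.~(\ref{gauss}), we obtain $\sum_i\phi_i^2\le-2n^6\ln\mu(B=b)$. This is an analogue of Chang's inequality for independent bits \cite{chang}. It holds at all times, however far the influence of $B$ may have spread.

The average of $-\ln\mu(B=b)$ is the entropy of $B$, which is at most the sum of the entropies of the indicators of the large droplets. Each of these is at most $w_\gamma(1-\ln w_\gamma)$. By Eq.~(\ref{count}),
\begin{equation}
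L^{-3}\sum_i\Var_\mu[\mu(P_ts_i|B)]\le Kn^7(4z)^n=:h_n.
\label{large}
\end{equation}

\subsection{The exponent}
Let $V(t)=L^{-3}\sum_i\Var_\mu(P_ts_i)$, so that $V'=-2L^{-3}\sum_i\mathcal E(P_ts_i)$. The law of total variance and Eqs.~(\ref{small}) and (\ref{large}) give $V\le-\frac12\tau_nV'+h_n$. Since $V(0)\le1$, it follows that $V(t)\le e^{-2t/\tau_n}+h_n$.

By Eq.~(\ref{count}), $\mu(S_i\ne s_i)\le Kn^3(4z)^n$. As $P_t$ is a contraction in $L^2(\mu)$ and all constants are independent of $L$, Eq.~(\ref{limit}) yields
\begin{equation}
C(2t)-m^2\le2e^{-2t/\tau_n}+Kn^7(4z)^n.
\end{equation}
Take $n=\lfloor(1-\epsilon)\ln t/\ln(4z^{-1/6})\rfloor$ with a small $\epsilon>0$. For large $t$ we have $\tau_n\le t^{1-\epsilon/2}$, so the first term is negligible. The second is at most $t^{-(1-2\epsilon)\rho}$, where
\begin{equation}
\rho=\frac{-\ln(4z)}{\ln(4z^{-1/6})}=\frac{6(1-T\ln2)}{1+6T\ln2}>\frac6{1+8T}
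\end{equation}
for $0<T\le1/2$. Taking $\epsilon$ small enough, and enlarging $K$ to cover bounded $t$, completes the proof of Eq.~(\ref{main}).

\section{Conclusions}
Tensionless droplets do cause nonexponential relaxation in three dimensions, as proposed in Ref.~\cite{lip}. In the low-temperature crystal, however, their lifetime grows exponentially with size, and the decay is algebraic. The limiting exponent has a simple meaning. A cube costs $12l$ unsatisfied plaquettes and is protected by a barrier of about $2l$ more. By Eq.~(\ref{erase}), no other shape has an asymptotically smaller ratio than $12/2=6$. The model thus produces by itself the kind of rare-region power law usually associated with quenched disorder.

Several questions remain open. We have not shown that a single exponent exists at each fixed $T>0$. The bound (\ref{main}) is proved only for $T\le1/2$, where the amplitude of the decay is very small, and at higher temperatures we have only Eq.~(\ref{general}). The origin of the stretched exponentials seen in the supercooled liquid is also not settled by these results.

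\end{document}
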